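\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Scaling limits of anisotropic growth on logarithmic and exponential time-scales}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the anisotropic Hastings-Levitov model AHL$(\nu)$ with particles of small capacity $c$. Liddle and Turner showed that the harmonic measure flow, started at an unstable fixed point of the limiting differential equation, follows the solution started from a Gaussian perturbation of that point. We extend this to all starting points simultaneously, with an error of optimal order, and identify the perturbation as an Arratia flow. We then determine how long the description lasts. It always holds up to times $\exp(o(c^{-1/2}))$, and this range is sharp precisely under a local Szeg\H{o} condition on $\nu$. It never holds for all time, which corrects an earlier statement. For positive densities we also describe what replaces it: the flow jumps between stable points according to an explicit Eyring-Kramers law, and converges on an exponential time-scale to a system of coalescing random walks.
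\end{abstract}

\textbf{Key words}: Planar random growth; anisotropic growth; Arratia flow; metastability.

\section{Introduction}

This paper concerns the long-time behaviour of planar clusters built by composing random conformal maps. Such constructions serve as off-lattice counterparts of diffusion-limited aggregation and the Eden model. Their advantage is that the harmonic measure of each part of the cluster can be followed exactly as particles arrive.

For $c>0$, let $f_{(c)}$ be the conformal map from $\{|z|>1\}$ onto the same domain with a radial slit at $1$ removed, normalised by $f_{(c)}(z)=e^cz+O(1)$ at infinity. The number $c$ is the capacity of the slit. Given angles $\theta_1,\theta_2,\ldots\in\R/\Z$, put
\[
f_n(z)=e^{2\pi i\theta_n}f_{(c)}(e^{-2\pi i\theta_n}z),\qquad \phi_n=f_1\circ\cdots\circ f_n .
\]
The complement of the image of $\phi_n$ is a cluster with $n$ particles. In the model AHL$(\nu)$ the angles are independent with law $\nu$. The maps $\phi_n^{-1}$ induce increasing maps $X_n:\R\to\R$, called the harmonic measure flow. For $x<y<x+1$, the difference $X_n(y)-X_n(x)$ is the harmonic measure of the arc $(x,y)$ together with everything that has grown from it. Time is measured by capacity, so that $n(t)=\lfloor t/c\rfloor$ particles have arrived by time $t$.

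\subsection{Previous work}

Uniform $\nu$ gives the model HL$(0)$ of Hastings and Levitov \cite{HL}. Norris and Turner \cite{NT,NT2} proved that its harmonic measure flow converges to the coalescing Brownian flow of Arratia \cite{A}, and Bell \cite{Be} treated inhomogeneous flows of a similar kind. Recently Chen, Li, Procaccia and Zong \cite{CLPZ} obtained convergence to the Brownian web, and showed that one arm of an HL$(0)$ cluster takes over after order $c^{-3/2}$ particles. Zong \cite{Z} gave rates of convergence.

The anisotropic model is due to Johansson Viklund, Sola and Turner \cite{JTS}. They showed that on bounded time intervals $X_{n(t)}$ converges to the flow $\psi_t$ of an ordinary differential equation, with Gaussian fluctuations of order $c^{1/4}$. Our starting point is the work of Liddle and Turner \cite{LT}. For an unstable fixed point $a_u$ with exponent $\lambda$, they proved that
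\begin{equation}\label{eq:LT}
\sup_{t\le T_c}\big|X_{n(t)}(a_u)-\psi_t(a_u+c^{1/4}Z_\infty)\big|\to0
\end{equation}
in probability, where $Z_\infty$ is Gaussian and $T_c=\frac1{4\lambda}\log(1/c)+O(1)$. Their main result, Corollary 6.4 in the numbering of the arXiv version, asserts \eqref{eq:LT} with $T_c=\infty$. We shall see that this fails for every $\nu$. The martingale estimate used there near the stable point is not uniform in time.

Several of our tools come from the study of small random perturbations of dynamical systems. Gaussian escape from an unstable point, and its interpretation as a random initial condition, appear in \cite{Ba,BCHK}. Section \ref{sec:flow} uses the shadowing argument of hyperbolic dynamics \cite{P}. Exponential exit times are the subject of Freidlin-Wentzell theory \cite{FW}. Prefactors for non-reversible processes are derived by WKB expansion in \cite{BR,GSV}, and are proved for a class of lattice walks in \cite{LS}. The idea of obtaining a limiting Markov chain from solutions of a Poisson equation is used in \cite{RS}. The chain $X_n(x)$ has no known invariant density and its jumps range in size from $c$ to $\sqrt c$, so we construct the test functions that we need directly.

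\subsection{Overview of the main results and physical interpretation}

As in \cite{LT}, we assume that $\nu$ has a $1$-periodic $C^2$ density $h$. Let
\[
b(x)=\frac1{2\pi}\int_0^1\cot(\pi z)\big(h(x-z)-h(x)\big)\,dz,\qquad \dot\psi_t=b(\psi_t),\quad\psi_0(x)=x .
\]
Fix consecutive zeros $a_s^-<a_u<a_s^+$ of $b$ with $\lambda=b'(a_u)>0$ and $b'(a_s^\pm)<0$. Our first result, which combines Theorems \ref{thm:shadow} and \ref{thm:arratia}, describes all trajectories at once.

\begin{theorem*}
There are constants $C,\delta>0$ and a random map $\Xi$, defined in terms of the angles, such that for small $c$, with probability at least $1-c$,
\[
|X_{n(t)}(x)-\psi_t(\Xi(x))|\le Cc^{1/4}\sqrt{\log\frac{2+t}{c}}\qquad\text{for all }x\in[a_s^-,a_s^+],\ 0\le t\le e^{\delta/\sqrt c}.
\]
The finite-dimensional distributions of $z\mapsto c^{-1/4}(\Xi(a_u+c^{1/4}z)-a_u)$ converge to those of the Arratia flow at time $\sigma^2=2h(a_u)/(3\pi^3\lambda)$.
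\end{theorem*}

The Gaussian variable in \eqref{eq:LT} is thus the value at $z=0$ of a random step function. If all zeros of $b$ are simple, the intervals $[a_s^-,a_s^+]$ cover $\R$ and the estimate holds on the whole line. The next result, which is part of Theorem \ref{thm:horizon}, identifies the times for which the approximation is valid. The same theorem shows that the error above has the optimal order.

\begin{theorem*}
Let $T_c\in[1,\infty]$. For \eqref{eq:LT} to hold, it is sufficient that $\sqrt c\log T_c\to0$ and necessary that $c\log T_c\to0$. The first condition is also necessary if and only if $\log h$ is integrable on a one-sided neighbourhood of $a_s^+$ or of $a_s^-$. The second condition is also sufficient if $a_s^\pm\notin\supp\nu$.
\end{theorem*}

The behaviour at later times is governed by
\begin{equation}\label{eq:p}
\ell(p)=\int_0^1(v^{-1}-v)\sinh(pv)\,dv,\qquad p(x)=\ell^{-1}\Big(-\frac{\pi^2b(x)}{h(x)}\Big).
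\end{equation}
The following appears in precise form as Theorems \ref{thm:EK} and \ref{thm:walks}.

\begin{theorem*}
Suppose that $h>0$ and that all zeros of $b$ are simple. A trajectory near a stable point $s$ crosses an adjacent unstable point $u$, and reaches the next stable point, at the asymptotic rate
\[
K(s,u)\exp\Big(-\frac{\pi}{\sqrt c}\int_s^up(x)\,dx\Big),
\]
with $K(s,u)$ given explicitly by \eqref{eq:rates}. The waiting times are asymptotically exponential. On the time-scale of the fastest such transition, the flow converges to coalescing nearest-neighbour random walks on the stable points.
\end{theorem*}

The exponent cannot be read off from the Gaussian fluctuations. Doing so amounts to replacing $\ell(p)$ by $2p/3$, which always overestimates it. For the density $2\sin^2(k\pi x)$ considered in \cite{JTS}, the Gaussian prediction is even infinite, whereas Theorem \ref{thm:arrhenius} gives a finite exponent.

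In terms of the cluster, call the part grown from the arc between two consecutive stable points an arm. The Arratia flow decides where, within distance $c^{1/4}$ of the unstable point, the harmonic measure of the arm originates. The arms then keep their shares of harmonic measure for an exponentially long time, in contrast with HL$(0)$. Eventually they exchange harmonic measure in macroscopic jumps, and an arm loses its whole share when the two walks that bound it meet. For $h=1+\frac12\cos(2\pi kx)$, the limit is the system of coalescing simple random walks on $\Z/k\Z$.

Some cases remain open. If $\log h$ is non-integrable on both sides of both stable points, but one of these points lies in $\supp\nu$, we only locate the time horizon between the scales $\exp(c^{-1/2})$ and $\exp(c^{-1})$. We do not treat multiple zeros of $b$, and we compute the prefactor only when $h>0$.

The paper is organised as follows. Section \ref{sec:harm} contains the one-step estimates. We construct $\Xi$ in Section \ref{sec:flow} and find its law in Section \ref{sec:crit}. Section \ref{sec:horizon} determines the time horizon, and Section \ref{sec:exp} treats exponential time-scales.

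\section{Harmonic measure flow}\label{sec:harm}

The boundary action of $f_{(c)}^{-1}$ is the increasing function $\gamma$ with $\gamma(z+1)=\gamma(z)+1$ and
\begin{equation}\label{eq:gamma}
\cos\pi\gamma(z)=e^{-c/2}\cos\pi z,\qquad \gamma(z)\in(0,1),\quad z\in[0,1).
\end{equation}
This is the formula in \cite[Section 2]{LT}, rewritten. The function $\tilde\gamma(z)=\gamma(z)-z$ is periodic, and odd off the integers. For $n>m$ define
\[
X_{m,m}(x)=x,\qquad X_{n,m}(x)=X_{n-1,m}(x)+\tilde\gamma\big(X_{n-1,m}(x)-\theta_n\big),
\]
and put $X_n=X_{n,0}$. These maps are increasing and commute with integer translations. With $\theta$ of law $\nu$, write
\[
\eps=\frac{\sqrt c}{\pi},\qquad \Delta_x=\frac{\tilde\gamma(x-\theta)}{\eps},\qquad Pf(x)=\E f(x+\eps\Delta_x).
\]
Throughout, $c$ is small, and $C,\delta$ denote positive constants that do not depend on $c$ and may change from line to line.

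By Privalov's theorem the Hilbert transform preserves $C^{1,1/2}$, so $b\in C^{1,1/2}$. Integration by parts gives
\begin{equation}\label{eq:bprime}
b'(x)=-\frac12\int_{-1/2}^{1/2}\frac{D_x(z)}{\sin^2\pi z}\,dz,\qquad D_x(z)=\frac{h(x+z)+h(x-z)}2-h(x).
\end{equation}
In particular $b'<0$ wherever $h=0$. Hence the condition $h(a_u)>0$, which is assumed in \cite{LT}, always holds.

The prefactor in Section \ref{sec:exp} requires the moments of $\Delta_x$ to second order.

\begin{lemma}\label{lem:mom}
We have $|\Delta_x|\le1$ and, uniformly in $x$,
\begin{align}
\eps^{-1}\E\Delta_x&=\pi^2b(x)+\tfrac23\eps h'(x)+o(\eps),\label{eq:m1}\\
\eps^{-1}\E\Delta_x^2&=\tfrac43h(x)-\tfrac{\pi^2}4\eps\big(1+2b'(x)\big)+o(\eps).\label{eq:m2}
\end{align}
Uniformly also over bounded sets of $\varphi\in C^3[-1,1]$ with $\varphi(0)=\varphi'(0)=\varphi''(0)=0$,
\begin{equation}\label{eq:m3}
\eps^{-1}\E\varphi(\Delta_x)=\frac{h(x)}2\int_{-1}^1\varphi(v)(1+v^{-2})\,dv-\frac{\eps h'(x)}4\int_{-1}^1\varphi(v)(v^{-3}-v)\,dv+o(\eps).
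\end{equation}
Finally, if $d=\dist(x-x',\Z)>0$, then
\begin{equation}\label{eq:cross}
\E|\Delta_x\Delta_{x'}|\le C\eps\sqrt{\eps/d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_t$ denote $\gamma$ with $c$ replaced by $t$. Differentiating \eqref{eq:gamma} in $t$ shows that $\tilde\gamma(z)=\frac1{2\pi}\int_0^c\cot(\pi\gamma_t(z))\,dt$. For $0<z\le1/2$ we have $z\le\gamma_t(z)\le\gamma(z)\le1/2$, so
\begin{equation}\label{eq:far}
0\le\tilde\gamma(z)\le\frac c{2\pi}\cot\pi z\le\frac{\eps^2}{2z},\qquad \frac c{2\pi}\cot\pi z-\tilde\gamma(z)\le\frac{C\eps^4}{z^3}.
\end{equation}
With $\varrho=e^{-c/2}$, equation \eqref{eq:gamma} reads $\tan\pi z=(\cos\pi\tilde\gamma-\varrho)/\sin\pi\tilde\gamma$. Therefore
\begin{equation}\label{eq:jac}
-\frac{dz}{d\tilde\gamma}=\frac12+\frac{1-\varrho^2}{2(1-\varrho)^2+8\varrho\sin^2(\pi\tilde\gamma/2)} .
\end{equation}
So $\tilde\gamma$ decreases on $[0,1)$, and its maximum is $\pi^{-1}\arccos\varrho=\eps(1-O(c))\le\eps$.

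Put $g_\eps(y)=\tilde\gamma(\eps y)/\eps$. Integrals involving $g_\eps$ are taken over $|y|\le1/(2\eps)$, so that
\[
\eps^{-1}\E\varphi(\Delta_x)=\int\varphi(g_\eps(y))\,h(x-\eps y)\,dy .
\]
We have $|g_\eps(y)|\le\min(1,|y|^{-1})$. By \eqref{eq:gamma}, for $y\ne0$,
\[
g_\eps(y)\to g(y)=\sgn(y)\big(\sqrt{1+y^2}-|y|\big).
\]
The substitution $v=g(y)$ gives $y=\frac12(v^{-1}-v)$ and $|dy|=\frac12(1+v^{-2})\,dv$. By \eqref{eq:jac}, the substitution $v=g_\eps(y)$ gives
\[
|dy|=\frac{1+O(c)}2\Big(1+\frac1{v^2+c/4}\Big)dv\qquad\text{on }|v|\le1-O(c).
\]
Consequently
\[
\int g_\eps^2\,dy=\frac43-\frac{\pi^2\eps}4+O(c),\qquad \int\varphi(g_\eps)\,dy=\int_\R\varphi(g)\,dy+O(c\log(1/c)).
\]

For \eqref{eq:m3}, insert $h(x-\eps y)=h(x)-\eps yh'(x)+O(\eps^2y^2)$. Since $|\varphi(g_\eps)|\le C\min(1,|y|^{-3})$, the remainder contributes $O(\eps^2\log(1/\eps))$, and dominated convergence applies to the linear term.

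For \eqref{eq:m2}, use symmetry, \eqref{eq:far}, dominated convergence and then \eqref{eq:bprime} to obtain
\[
\int g_\eps^2\,\big(h(x-\eps y)-h(x)\big)dy=\frac{\pi^2\eps}4\int_{-1/2}^{1/2}\cot^2(\pi z)D_x(z)\,dz+o(\eps)=\frac{\pi^2\eps}4\big(h(x)-1-2b'(x)\big)+o(\eps),
\]
and add $h(x)\int g_\eps^2$.

For \eqref{eq:m1}, note that
\[
\eps^{-1}\E\Delta_x-\pi^2b(x)=\int\Big(\frac{\pi\eps}2\cot(\pi\eps y)-g_\eps(y)\Big)\big(h(x)-h(x-\eps y)\big)dy .
\]
The first factor is at most $C\min(|y|^{-1},|y|^{-3})$ in modulus, by \eqref{eq:far}. So the integral equals $\eps h'(x)\int_\R(\frac12-yg)\,dy+o(\eps)$, and $\int_\R(\frac12-yg)\,dy=\frac12\int_\R g^2\,dy=\frac23$.

Lastly, $\theta$ is at distance at least $d/2$ on the circle from one of $x,x'$. Since $\int_{|y|\ge d/2\eps}g_\eps^2\le C\eps/d$, the Cauchy-Schwarz inequality gives \eqref{eq:cross}.
\end{proof}

\section{Convergence of the whole flow}\label{sec:flow}

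Choose $r_0\le1/8$ such that $b'\ge\lambda/2$ on $I=[a_u-2r_0,a_u+2r_0]$. For $x\in[a_s^-,a_s^+]$ define
\[
n_*=\inf\{n\ge0:|X_n(x)-a_u|\ge r_0\},\qquad \Xi(x)=\psi_{-cn_*}\big(X_{n_*}(x)\big),
\]
with $\Xi(x)=a_u$ if $n_*=\infty$. Thus $\psi_t(\Xi(x))$ is the solution that agrees with the random trajectory when the latter leaves the neighbourhood of $a_u$. Errors contract both backwards and forwards in time from that moment.

Let $J=[a_s^--r_1,a_u-r_0]\cup[a_u+r_0,a_s^++r_1]$, with $r_1>0$ so small that $a_s^\pm$ are the only zeros of $b$ in $J$. Each component of $J$ is forward invariant under $\psi$. We can choose $T_0\ge1$ and $r_2>0$ such that, for $t\ge T_0$, we have $\psi_t'\le1/2$ on $J$ and $\dist(\psi_t(J),\R\setminus J)>r_2$. Put $N=\lceil T_0/c\rceil$ and
\[
\xi(t)=c^{1/4}\sqrt{\log\frac{2+t}c},\qquad \omega_m=\sup_{y\in\R}\,\max_{0\le j\le N}|X_{m+j,m}(y)-\psi_{jc}(y)| .
\]

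\begin{lemma}\label{lem:noise}
With probability at least $1-c$, we have $\omega_m\wedge1\le C\xi(mc)$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Fix $y$ and let $S_j$ be the martingale part of $X_j(y)$. By \eqref{eq:m1} the drift in one step is $cb+O(c^{3/2})$. Gronwall's inequality therefore gives
\[
\max_{j\le N}|X_j(y)-\psi_{jc}(y)|\le C\Big(\max_{j\le N}|S_j|+\eps\Big).
\]
Freedman's inequality \cite{F} states that a martingale started at $0$, with increments bounded by $a$ and predictable variation bounded by $v$, exceeds $x$ in modulus with probability at most $2\exp(-x^2/(2ax+2v))$. Here $a=2\eps$ and $v=C\eps$. Apply it at $\lceil1/\eps\rceil$ equally spaced points of $[0,1)$. Monotonicity and periodicity of the flow then give
\[
\P(\omega_m>x)=\P(\omega_0>x)\le C\eps^{-1}e^{-\delta x^2/\eps}\qquad(0<x\le1).
\]
If $x$ is a large enough multiple of $\xi(mc)$, the right-hand side is at most $\eps^{-1}(c/(2+mc))^5$. Summing over those $m$ for which $x\le1$ proves the lemma.
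\end{proof}

\begin{theorem}\label{thm:shadow}
There are $C,\delta>0$ such that, for small $c$, with probability at least $1-c$,
\[
|X_{n(t)}(x)-\psi_t(\Xi(x))|\le C\xi(t)\qquad\text{for all }x\in[a_s^-,a_s^+]\text{ and }0\le t\le e^{\delta/\sqrt c}.
\]
\end{theorem}

\begin{proof}
We work on the event of Lemma \ref{lem:noise}. Fix $x$ and put $d_n=|X_n(x)-\psi_{nc}(\Xi(x))|$. It suffices to bound $d_n$, since $b$ is bounded.

Suppose first that $n<n_*$, and let $j=\min(N,n_*-n)$. The points $X_n(x)$, $X_{n+j}(x)$ and $\psi_{(n+j)c}(\Xi(x))$ lie in $I$. The map $\psi_{-jc}$ sends $I$ into itself with Lipschitz constant $e^{-\lambda jc/2}$, and it has a bounded Lipschitz constant on $\R$. Comparing both terms of $d_n$ with $\psi_{-jc}(X_{n+j}(x))$ gives
\[
d_n\le C(\omega_n\wedge1)+e^{-\lambda jc/2}d_{n+j}.
\]
Now $d_{n_*}=0$ if $n_*<\infty$, and the $d_n$ are bounded if $n_*=\infty$. Iterating,
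\[
d_n\le C\sum_{i\ge0}e^{-\lambda i/2}\,\xi\big((n+iN)c\big)\le C\xi(nc).
\]

Suppose next that $n_*\le n\le c^{-1}e^{\delta/\sqrt c}$. For small $\delta$ we have $\omega_m\le C\xi(nc)<r_2$ for all $m\le n$. By induction along $m=n_*,n_*+N,\ldots$, the points $X_m(x)$ and $\psi_{mc}(\Xi(x))$ lie in the same component of $J$, and $d_{m+N}\le\omega_m+d_m/2$. Hence $d_m\le C\xi(nc)$ for these $m\le n$. Finally $d_{m+j}\le\omega_m+Cd_m$ for $j\le N$, which covers the remaining times.
\end{proof}

\section{Analysis of the critical time window}\label{sec:crit}

By Theorem \ref{thm:shadow}, the passage from $a_u$ to a stable point is determined by the values
\[
Z_c(z)=c^{-1/4}\big(\Xi(a_u+c^{1/4}z)-a_u\big).
\]
Recall that $\sigma^2=2h(a_u)/(3\pi^3\lambda)$.

\begin{theorem}\label{thm:arratia}
If $|z_c|\le\log(1/c)$, then $Z_c(z_c)-z_c$ converges in distribution to $\mathcal N(0,\sigma^2)$. For fixed $z_1<\cdots<z_m$, the vector $(Z_c(z_i))_{i\le m}$ converges in distribution to the positions at time $\sigma^2$ of coalescing standard Brownian motions started from $z_1,\ldots,z_m$.
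\end{theorem}

\begin{proof}
Let $|z|\le\log(1/c)$ and $x=a_u+c^{1/4}z$. Put $t_c=\lambda^{-1}\log\log(1/c)$ and $n_c=n(t_c)$. We work on the event of Theorem \ref{thm:shadow}. Taking $t=0$ there gives $|Z_c(z)-z|\le C\sqrt{\log(1/c)}$. It follows that $\psi_t(\Xi(x))$ and $X_{n(t)}(x)$ stay within $c^{1/5}$ of $a_u$ for $t\le t_c$. In that range $b'=\lambda+O(c^{1/10})$. Hence
\[
Z_c(z)=c^{-1/4}e^{-\lambda n_cc}\big(\psi_{n_cc}(\Xi(x))-a_u\big)+o(1)=\widetilde Z_{n_c}+o(1),\qquad \widetilde Z_n=c^{-1/4}e^{-\lambda nc}(X_n(x)-a_u),
\]
where the second equality uses $c^{-1/4}e^{-\lambda t_c}\xi(t_c)\to0$.

Let $Y_n$ be the martingale increments of $X_n(x)$. By \eqref{eq:m1}, for $n\le n_c$,
\[
X_n(x)-a_u=e^{\lambda c}(X_{n-1}(x)-a_u)+Y_n+O(c^{13/10}).
\]
Therefore, uniformly in $n\le n_c$,
\[
\widetilde Z_n=z+M_n+O(c^{1/20}),\qquad M_n=c^{-1/4}\sum_{i\le n}e^{-\lambda ic}Y_i .
\]
The martingale $M$ has jumps $O(c^{1/4})$. By \eqref{eq:m2}, the predictable variation of $M_{n(t)}$ converges in probability to $\sigma^2(1-e^{-2\lambda t})$ for each $t$. These are the hypotheses of the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK}. So $M_{n(t)}$ converges to a Brownian motion run with the clock $\sigma^2(1-e^{-2\lambda t})$. Also $\E|M_{n_c}-M_{n(t)}|^2\le Ce^{-2\lambda t}$ for $t\le t_c$. Letting $c\to0$ and then $t\to\infty$ proves the first assertion.

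For the second, let $M^i$ be the martingale belonging to $z_i$. The processes $z_i+M^i_{n(t)}$ and their predictable covariations are jointly tight, with continuous limits. Their fourth moments are bounded, by Burkholder's inequality. Hence any subsequential limit $(B^i)$ is a continuous martingale whose brackets are the limits of the covariations. Monotonicity of the flow gives $B^1\le\cdots\le B^m$.

On a time interval where $B^j-B^i$ is bounded away from zero, the corresponding trajectories are at distance at least $\delta c^{1/4}$. By \eqref{eq:cross}, their covariation then grows at rate $O(c^{1/8})$. Thus $\langle B^i,B^j\rangle=0$ until $B^i$ and $B^j$ meet. Afterwards they coincide, because $B^j-B^i$ is a non-negative martingale. By L\'evy's characterisation, as in \cite{NT2}, the $B^i$ are coalescing Brownian motions with the above clock. We conclude by letting $t\to\infty$ as before.
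\end{proof}

To recover the form \eqref{eq:LT}, couple $Z_c(0)$ with $Z_\infty\sim\mathcal N(0,\sigma^2)$ so that $Z_c(0)-Z_\infty\to0$ in probability. With high probability, the solutions started from $\Xi(a_u)$ and from $a_u+c^{1/4}Z_\infty$ are then time-shifts of each other by at most $\frac2\lambda|\log(Z_c(0)/Z_\infty)|$. So their distance tends to zero in probability, uniformly in $t\ge0$, and we may use either one.

\begin{corollary}\label{cor:arrive}
Uniformly in $x\in[a_s^-,a_s^+]$, with probability $1-o(1)$ there is $s\in\{a_s^-,a_s^+\}$ such that
\[
|X_{n(1/c)}(x)-s|\le c^{1/5}\qquad\text{and}\qquad\sup_{t\ge1/c}|\psi_t(\Xi(x))-s|\le c .
\]
If $|x-a_u|\le\eps$, each value of $s$ has probability $\frac12+o(1)$.
\end{corollary}

\begin{proof}
We have $\P(|\Xi(x)-a_u|\le c)\to0$ uniformly in $x$. This follows from Theorem \ref{thm:arratia} if $|x-a_u|\le c^{1/4}\log(1/c)$, and from Theorem \ref{thm:shadow} at $t=0$ otherwise. A solution started at distance more than $c$ from $a_u$ comes within $c$ of a stable point in time $O(\log(1/c))$. Now apply Theorem \ref{thm:shadow}. The last claim holds because $\mathcal N(0,\sigma^2)$ is symmetric.
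\end{proof}

\section{Analysis of the time horizon}\label{sec:horizon}

\subsection{Exit from a neighbourhood of a stable point}

The function $\ell$ in \eqref{eq:p} is odd, increasing, and convex on $[0,\infty)$, with $\ell'(0)=2/3$. Moreover $\ell^{-1}(y)\asymp\log(1+y)$ for $y\ge0$. Put
\[
e_p(v)=\int_0^ve^{pv'}dv',\qquad \kappa(p)=\frac23-\frac14\int_0^1(v^{-1}-v)^2(\cosh pv-1)\,dv .
\]
Apply Lemma \ref{lem:mom} with $\varphi(v)=e_p(v)-v-pv^2/2$ and integrate by parts. Uniformly in $x$ and in bounded $p$, this gives
\begin{equation}\label{eq:ep}
\eps^{-1}\E e_p(\Delta_x)=\pi^2b+h\ell(p)+\eps\Big(h'\kappa(p)-\frac{\pi^2}8(1+2b')p\Big)+o(\eps).
\end{equation}

Our test functions satisfy $f'=e^{W/\eps}$, where $W'=q$ is locally bounded. For such $f$,
\begin{equation}\label{eq:G}
Pf-f=\eps^2f'\,\G q,\qquad \G q(x)=\eps^{-1}\E\int_0^{\Delta_x}\exp\Big(\int_0^vq(x+\eps v')\,dv'\Big)dv .
\end{equation}

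\begin{lemma}\label{lem:G}
If $q\le\tilde q$ on $[x-\eps,x+\eps]$, then $\G q(x)\le\G\tilde q(x)$. If $q$ is continuous and does not depend on $c$, then $\G q\to\pi^2b+h\ell(q)$ locally uniformly.
\end{lemma}

\begin{proof}
The first claim is seen by considering the two signs of $\Delta_x$ separately. For the second, the integral in \eqref{eq:G} equals $e_{q(x)}(\Delta_x)+o(1)\Delta_x^2$, so \eqref{eq:m2} and \eqref{eq:ep} apply.
\end{proof}

For the rest of this subsection, $s$ is a zero of $b$ with $b'(s)<0$, and $x_-<s<x_+$.

\begin{lemma}\label{lem:F}
Let $q$ be continuous and vanish on $[s-2\eta,s+2\eta]$, where $\eta>0$. Suppose that $(x-s)(\pi^2b+h\ell(q))<0$ on $[x_-,x_+]\setminus\{s\}$. Put $W(x)=\int_s^xq$ and $F(x)=|\int_s^xe^{W/\eps}|$. Then for small $c$ and $x\in[x_-,x_+]$,
\[
(PF-F)(x)\le\begin{cases}\eps,&|x-s|\le\eta,\\-\delta\eps^2e^{W(x)/\eps},&|x-s|>\eta.\end{cases}
\]
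\end{lemma}

\begin{proof}
On $[s-2\eta,s+2\eta]$ we have $F(x)=|x-s|$, which gives the first case. The second follows from \eqref{eq:G} and Lemma \ref{lem:G}.
\end{proof}

Assume now that $s$ is the only zero of $b$ in $[x_-,x_+]$. Away from $s$, the function $p$ in \eqref{eq:p} is continuous with values in $[-\infty,\infty]$, and it has the sign of $x-s$. Define
\[
U(x)=\int_s^xp(y)\,dy\in[0,\infty].
\]
We have $|p|\asymp\log(1+|b|/h)$, and $\log|b|$ is integrable on $[x_-,x_+]$. Hence $U(x)<\infty$ if and only if $\log h$ is integrable between $s$ and $x$.

\begin{theorem}\label{thm:arrhenius}
Let $x_c\to s$, and let $\tau$ be the first $n$ with $X_n(x_c)\notin(x_-,x_+)$. Then
\[
\eps\log\tau\to\min\{U(x_-),U(x_+)\}\in(0,\infty]
\]
in probability. No positivity of $h$ is required.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Lemma \ref{lem:F} applies to a continuous function given on $[x_-,x_+]$ by
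\[
q(x)=\sgn(x-s)\min\big\{(|p(x)|-\eta)^+,\ \eta^{-2}(|x-s|-2\eta)^+\big\}.
\]
Optional stopping gives $\P(\tau\le n)\min F(x_\pm)\le F(x_c)+n\eps\le1+n\eps$. Also $F(x_\pm)\ge\delta\eps e^{W(x_\pm)/\eps}$. The lower bound follows, because $W(x_\pm)\uparrow U(x_\pm)$ as $\eta\downarrow0$.

\emph{Upper bound.} By reflection, it is enough to assume $U(x_+)<\infty$ and to bound $\tau$ in terms of $U(x_+)$. Fix $\eta>0$. We construct $q=q_1+q_2+q_3$, with each $q_i\ge0$, such that
\begin{equation}\label{eq:sub}
\G q\ge\eps\ \text{ on }[x_-,x_+],\qquad \int_{x_--\eps}^{x_++\eps}q\le U(x_+)+4\eta .
\end{equation}
Given this, take $W(x_--\eps)=0$ in \eqref{eq:G}. Then $Pf-f\ge\eps^3$ on $[x_-,x_+]$, and optional stopping yields $\E\tau\le2\eps^{-3}e^{(U(x_+)+4\eta)/\eps}$, as required.

With large constants $K,Q,Q'$ and a small constant $h_0$ to be chosen, put
\[
q_1=\eta+\ell^{-1}\Big(\frac{\pi^2\max(-b,0)}{h\vee h_0}\Big),\qquad q_2=Q\,\mathbf 1_{\{|x-s|\le(K+1)\eps\}},\qquad q_3(x)=\frac5\eps\int_{x-2\eps}^xH,
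\]
where $H=\log(Q'/h)$ on $[s,x_+]\cap\{h\le2h_0\}$ and $H=0$ elsewhere. The three terms contribute at most $U(x_+)+2\eta$, $O(\eps)$ and $10\int H$ to the integral in \eqref{eq:sub}. Since $\log h$ is integrable on $[s,x_+]$, we have $10\int H\le\eta$ once $h_0$ is small in terms of $Q'$. To check that $\G q(x)\ge\eps$, we use the monotonicity in Lemma \ref{lem:G} and consider four cases.

(a) If $h(x)\ge h_0$, then $\G q_1(x)\ge h_0\ell(\eta)-o(1)$, by Lemma \ref{lem:G} and the convexity of $\ell$.

(b) If $x\le s-K\eps$, then $\G q(x)\ge\eps^{-1}\E\Delta_x\ge\eps$ by \eqref{eq:m1}, provided that $K\ge1$ is large.

(c) Suppose $|x-s|\le K\eps$. We have $e_Q(v)\ge v$ for all $v$, and $e_Q(v)\ge v+Qv^2/3$ when $|v|\le1/Q$. Since $h$ is bounded, $\dist(x-\theta,\frac12\Z)\ge\delta$ with probability at least $1/2$. On that event $\delta\eps\le|\Delta_x|\le C\eps$, by \eqref{eq:far}. Hence $\G q_2(x)\ge-CK\eps+\delta Q\eps\ge\eps$ for large $Q$.

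(d) Suppose $x\ge s+K\eps$ and $h(x)<h_0$. Then $h\le2h_0\le1$ on $[x-\eps,x]$. Let $\bar h$ be the mean of $h$ on this interval. By Jensen's inequality, $q_3\ge5\log(Q'/\bar h)$ on $[x,x+\eps]$. The event $\theta\in[x-\eps,x]$ has probability $\eps\bar h$, and on it $\Delta_x\ge g_\eps(1)\ge2/5$. The integral in \eqref{eq:G} is always at least $\Delta_x$. On this event, the range $1/5\le v\le2/5$ adds at least $\frac15(Q'/\bar h-1)$ to it. So $\G q_3(x)\ge-C+(Q'-1)/5\ge1$, if $Q'$ is large in terms of $\|b\|_\infty$.
\end{proof}

Even where there are no nearby particles, a long run of distant ones can move a trajectory. This produces the scale $\exp(1/c)$ in the first two parts of the next lemma.

\begin{lemma}\label{lem:exit}
Let $\tau$ be the first $n$ with $|X_n(x)-s|\ge\rho$. There are $C,\delta>0$ such that the following hold for $0<\rho\le\delta$.
\begin{enumerate}
\item[(i)] We have $\E\tau\le e^{C\rho/c}$ for all $x$, once $c$ is small in terms of $\rho$. Here $s$ may be any real number.
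\item[(ii)] If $s\notin\supp\nu$, $\rho$ is fixed and $|x-s|\le\rho/2$, then $\P(\tau\le e^{\delta\rho^2/c})\to0$.
\item[(iii)] If $h(s)>0$ and $\rho\ge\eps$, then $\E\tau\le\eps^{-3}e^{C\rho^2/\eps}$ for all $x$ and small $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $h$ is bounded, there is $\delta_1>0$, independent of $s$, such that one of the two arcs $s\pm(\delta_1,\frac12-\delta_1)$ has $\nu$-measure at least $1/4$. By \eqref{eq:far}, an angle in that arc moves every point of $(s-\rho,s+\rho)$ in the same direction by at least $\delta c$. So $j=\lceil2\rho/(\delta c)\rceil$ consecutive such angles force an exit, and $\E\tau\le j4^j$.

(ii) For $|y-s|\le\rho$, the jump from $y$ is at most $Cc$ in modulus. If also $|y-s|\ge\rho/2$, its mean points towards $s$ and has size at least $\delta\rho c$. Let $F(y)=\exp(\delta_1\rho|y-s|/c)$ with $\delta_1$ small. Then $PF\le F$ for $\rho/2\le|y-s|\le\rho$, and $PF\le Ce^{\delta_1\rho^2/2c}$ for $|y-s|\le\rho/2$. Optional stopping gives $\P(\tau\le n)\le C(n+1)e^{-\delta_1\rho^2/2c}$.

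(iii) Take the constant function $q=K\rho\le1$. For $|y-s|\le\rho$ and large $K$,
\[
\G q(y)\ge\eps^{-1}\E\big(\Delta_y+q\Delta_y^2/3\big)\ge-C\rho+K\rho h(s)/3\ge\eps .
\]
Now argue as after \eqref{eq:sub}.
\end{proof}

\subsection{The range of validity of the approximation}

Put $\mathcal E(T)=\sup_{t\le T}|X_{n(t)}(a_u)-\psi_t(\Xi(a_u))|$. Say that the \emph{local Szeg\H{o} condition} holds if $\log h$ is integrable on a one-sided neighbourhood of $a_s^+$ or of $a_s^-$. This is the case, for example, if $h$ is positive or vanishes to finite order at one of these points.

\begin{theorem}\label{thm:horizon}
Let $T_c\in[1,\infty]$. All limits of $\mathcal E(T_c)$ below are in probability.
\begin{enumerate}
\item[(i)] If $\sqrt c\log T_c\to0$, then $\mathcal E(T_c)\to0$. If $\mathcal E(T_c)\to0$, then $c\log T_c\to0$.
\item[(ii)] Under the local Szeg\H{o} condition, $\mathcal E(T_c)\to0$ if and only if $\sqrt c\log T_c\to0$. If the condition fails, then $\mathcal E(T_c)\to0$ whenever $\sqrt c\log T_c$ is bounded.
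\item[(iii)] If $a_s^\pm\notin\supp\nu$, then $\mathcal E(T_c)\to0$ if and only if $c\log T_c\to0$.
\item[(iv)] If $h(a_s^\pm)>0$, there are $C,\delta>0$ such that $\P\big(\delta\xi(T_c)\le\mathcal E(T_c)\le C\xi(T_c)\big)\to1$ whenever $c^{-2}\le T_c\le e^{\delta/\sqrt c}$.
\item[(v)] There is $\rho>0$ such that, for every small $c$, almost surely $\limsup_{t\to\infty}|X_{n(t)}(a_u)-\psi_t(y)|\ge\rho$ for all $y\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim of (i) and the upper bound in (iv) follow from Theorem \ref{thm:shadow}, which also gives $\mathcal E(1/c)\to0$. By Corollary \ref{cor:arrive}, with high probability the trajectory is within $c^{1/5}$ of a stable point $s$ at time $1/c$, and the deterministic solution stays within $c$ of $s$ from then on. Each $s\in\{a_s^\pm\}$ occurs with probability tending to $1/2$. By the Markov property, $\mathcal E(T_c)\to0$ if and only if the following holds: for both choices of $s$ and every $\rho>0$, the probability of leaving $(s-\rho,s+\rho)$ between times $1/c$ and $T_c$ tends to zero.

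If $c\log T_c$ is bounded below along a subsequence, Lemma \ref{lem:exit}(i) with small $\rho$ shows that this fails. That completes (i), and then (iii) follows from Lemma \ref{lem:exit}(ii).

Under the local Szeg\H{o} condition, $\min U(s\pm\rho)\to0$ as $\rho\to0$ for one choice of $s$. Otherwise $\min U(s\pm\rho)=\infty$ for both choices and all small $\rho$. So (ii) follows from Theorem \ref{thm:arrhenius}.

For the lower bound in (iv), apply Lemma \ref{lem:exit}(iii) with $\rho=2\delta\xi(T_c)$. If $\delta$ is small, then $c\,\E\tau\le C\eps^{-1}T_c^{1/2}=o(T_c)$, and Markov's inequality applies.

Finally, by Lemma \ref{lem:exit}(i), almost surely the trajectory lies outside $(s-2\rho,s+2\rho)$ infinitely often, for every rational $s$. Each $\psi_t(y)$ converges as $t\to\infty$, so (v) follows.
\end{proof}

\section{Convergence on exponential time-scales}\label{sec:exp}

In this section $h>0$ and all zeros of $b$ are simple. Label them $\cdots<u_{j-1}<s_j<u_j<s_{j+1}<\cdots$, where the $s_j$ are stable and $s_{j+k}=s_j+1$. Write $u_j^+=u_j$ and $u_j^-=u_{j-1}$. The function $p$ is now $C^1$, and $p'=-3\pi^2b'/(2h)$ at the zeros of $b$. Define
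\[
U_j(x)=\int_{s_j}^xp,\qquad V_j^\pm=U_j(u_j^\pm)>0,\qquad \alpha=\frac{\frac{\pi^2}8(1+2b')\,p-h'\kappa(p)}{h\,\ell'(p)},
\]
and the rates
\begin{equation}\label{eq:rates}
R_j^\pm=\frac{\sqrt{|b'(s_j)|\,b'(u_j^\pm)}}{2\pi}\ \sqrt{\frac{h(s_j)}{h(u_j^\pm)}}\ \exp\Big(-\int_{s_j}^{u_j^\pm}\alpha\Big)\,e^{-V_j^\pm/\eps}.
\end{equation}
Let $V_*=\min_{j,\pm}V_j^\pm$. Fix $r>0$ so small that, for every $j$, the interval $[s_j-2r,s_j+2r]$ lies in $(u_j^-,u_j^+)$ and $U_j\le V_*/3$ on it. Put $A_j=[s_j-r,s_j+r]$. By Corollary \ref{cor:arrive} and the Markov property,
\begin{equation}\label{eq:near}
\sup_{x\in\R}\ \sup_{n\ge c^{-2}}\P\Big(\min_j|X_n(x)-s_j|>c^{1/5}\Big)\to0 .
\end{equation}

\subsection{Test functions}

We do not solve the equation $Pf=f$ exactly. Instead we perturb its WKB approximation by a factor $e^{\eta x}$, which turns it into a subsolution or a supersolution according to the sign of $\eta$. Fix $j$ and put
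\[
w_\eta(x)=\ell'(p(x))^{-1/2}\exp\Big(\int_{s_j}^x\big(p/\eps+\alpha+\eta\big)\Big),\qquad f_\eta(x)=\int_{s_j}^xw_\eta .
\]

\begin{lemma}\label{lem:wkb}
Fix a small $\eta\ne0$. For small $c$, the function $Pf_\eta-f_\eta$ has the strict sign of $\eta$. Moreover, there are functions $F_\eta^\pm$ with the following properties on $[s_{j-1},s_{j+1}]$, where the constants do not depend on $\eta$.
\begin{enumerate}
\item[(i)] We have $0\le F^\pm_\eta\le2$. Also $F^\pm_\eta=o(1)$ on $A_j\cup A_{j\mp1}$, and $F^\pm_\eta=1+O(|\eta|)$ on $A_{j\pm1}$.
\item[(ii)] If $\eta>0$, then $PF^\pm_\eta-F^\pm_\eta\ge cR_j^\pm(\mathbf 1_{A_j}-C\eta)$. If $\eta<0$, then $PF^\pm_\eta-F^\pm_\eta\le cR_j^\pm(1+C|\eta|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f_\eta$ has the form in \eqref{eq:G}, with $q=p+\eps\tilde\alpha$ and $\tilde\alpha=\alpha+\eta-p'\ell''(p)/(2\ell'(p))$. Since $p'$ and $\tilde\alpha$ are continuous and periodic,
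\[
\int_0^vq(x+\eps v')\,dv'=pv+\eps\big(\tilde\alpha v+\tfrac12p'v^2\big)+o(\eps)|v|
\]
uniformly, with the coefficients evaluated at $x$. Hence
\[
\G q=\eps^{-1}\E\Big[e_p+\eps\tilde\alpha\,\partial_pe_p+\tfrac12\eps p'\,\partial_p^2e_p\Big](\Delta_x)+o(\eps).
\]
By Lemma \ref{lem:mom}, $\eps^{-1}\E\,\partial_p^ie_p(\Delta_x)\to h\ell^{(i)}(p)$ for $i=1,2$. Now insert \eqref{eq:ep}. The terms of order one cancel by the definition of $p$. The definition of $\tilde\alpha$ then leaves $\G q=\eps(\eta h\ell'(p)+o(1))$, which proves the first claim.

Let $\chi$ be continuous, with $\mathbf 1_{A_j}\le\chi\le1$ and support in $[s_j-2r,s_j+2r]$. Interpreting $p/\ell(p)$ as $3/2$ at $p=0$, put
\[
\mu=\frac{\pi^2\chi}{\eps h\,w_0}\,\frac p{\ell(p)},\qquad \bar\mu(x)=\int_{-\infty}^x\mu,\qquad F_\eta^+(x)=R_j^+\int_{-\infty}^xw_\eta\,\bar\mu .
\]
Laplace's method gives
\[
\bar\mu(\infty)\sim\frac{3\pi^2}{2\eps h(s_j)w_0(s_j)}\sqrt{\frac{2\pi\eps}{p'(s_j)}}.
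\]
It also shows that the integral of $w_0$ over a small neighbourhood of $u_j^\pm$ is asymptotic to
\[
S^\pm=w_0(u_j^\pm)\sqrt{2\pi\eps/|p'(u_j^\pm)|}.
\]
Substituting the values of $p'$, we find that
\begin{equation}\label{eq:RS}
\bar\mu(\infty)\,S^\pm R_j^\pm\to1 .
\end{equation}
On $[s_j-2r,s_{j+1}]$ the function $U_j$ has its only maximum at $u_j$, and $\bar\mu=\bar\mu(\infty)$ near $u_j$. So Laplace's method and \eqref{eq:RS} give (i) for $F^+_\eta$.

For (ii), write
\[
\frac{(PF_\eta^+-F_\eta^+)(x)}{R_j^+}=\bar\mu(x)(Pf_\eta-f_\eta)(x)+\eps^2\,\E\int_0^{\Delta_x}\!\!\int_0^vw_\eta(x+\eps v)\,\mu(x+\eps v')\,dv'dv .
\]
The first term has the sign of $\eta$ or vanishes. In the second, the integrand equals
\[
\frac{\pi^2}\eps\Big(e^{\eta(x-s_j)}\frac{\chi\,p}{h\,\ell(p)}\,e^{p(v-v')}+o(1)\Big)
\]
uniformly, again with the coefficients evaluated at $x$. By Lemma \ref{lem:mom},
\[
\E\int_0^{\Delta_x}\!\!\int_0^ve^{p(v-v')}dv'dv=\E\,\frac{e_p(\Delta_x)-\Delta_x}p=\eps\Big(\frac{h\,\ell(p)}p+o(1)\Big).
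\]
The second term is therefore $c\,(e^{\eta(x-s_j)}\chi(x)+o(1))$, which proves (ii) for $F^+_\eta$. The function $F^-_\eta$ is obtained by applying this construction to the reflected density $h(-x)$. That reflection exchanges the two rates in \eqref{eq:rates}.
\end{proof}

\subsection{Transitions between stable points}

Let $\mathcal J$ be a non-empty set of indices that are distinct modulo $k$. For $j\in\mathcal J$ choose $x_j\in A_j$, possibly depending on $c$. Define
\[
\tau=\inf\{n:X_n(x_j)\in A_{j-1}\cup A_{j+1}\text{ for some }j\in\mathcal J\},\qquad R=\sum_{j\in\mathcal J}(R_j^++R_j^-),\qquad V=\min_{j\in\mathcal J,\pm}V_j^\pm .
\]
Let $\Omega_j^\pm$ be the event that $X_\tau(x_j)\in A_{j\pm1}$ and $X_\tau(x_i)\in A_i$ for all other $i\in\mathcal J$. The trajectories are driven by the same particles, so we must first show that they move one at a time.

\begin{lemma}\label{lem:one}
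There is $\eta_0>0$ such that, with $n_0=e^{(V+\eta_0)/\eps}$, the probability that $\tau\le n_0$ and none of the events $\Omega_j^\pm$ occurs tends to zero, uniformly in the starting points.
\end{lemma}

\begin{proof}
Choose $\eta_0<V/2$ so small that, within distance $\eps$ of $[u_j^-,u_j^+]$, the inequality $U_j(x)\le3\eta_0$ implies $|x-s_j|\le r/2$. Let $\tau'\le\tau$ be the first $n$ at which some $X_n(x_j)$ leaves $(u_j^-,u_j^+)$. We claim that, for distinct $i,j\in\mathcal J$, with probability tending to one,
\begin{equation}\label{eq:pair}
U_i(X_n(x_i))+U_j(X_n(x_j))<V+2\eta_0\qquad\text{for all }n\le\tau'\wedge n_0 .
\end{equation}

Let $\mathcal D$ be the compact set of $(x,y)\in[u_i^-,u_i^+]\times[u_j^-,u_j^+]$ with $U_i(x)+U_j(y)\le V+2\eta_0$. The two intervals can meet modulo $1$ only at endpoints, where the sum is at least $2V$. So $\dist(x-y,\Z)\ge\delta$ on $\mathcal D$.

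For small $\eta>0$, let $q_j$ be the product of $p-\eta\sgn(x-s_j)$ with a continuous cutoff. The cutoff takes values in $[0,1]$, vanishes for $|x-s_j|\le2\eta$ and equals $1$ for $|x-s_j|\ge3\eta$. Then Lemma \ref{lem:F} applies on the closed interval $[u_j^-,u_j^+]$. Let $W_j$ and $F_j$ be the resulting functions. We have $|W_j-U_j|\le C_1\eta$, with $C_1$ independent of $\eta$. Put
\[
K=e^{3C_1\eta/\eps},\qquad G_j=K+F_j,\qquad E_j=e^{W_j/\eps}.
\]
Within distance $\eps$ of $[u_j^-,u_j^+]$, for small $c$,
\begin{equation}\label{eq:Gbounds}
\eps E_j\le CG_j,\qquad F_j\le e^{2C_1\eta/\eps}E_j,\qquad G_j\ge e^{(U_j-2C_1\eta)/\eps}.
\end{equation}
Indeed, the first bound holds because $q_j$ is bounded, the second because $U_j$ increases away from $s_j$, and the third follows from the first. Define the same objects for $i$.

Let $\Psi(x,y)=G_i(x)G_j(y)$. By \eqref{eq:cross}, the expected increment of $\Psi$ in one step from a point of $\mathcal D$ is at most
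\[
G_j\,(PF_i-F_i)+G_i\,(PF_j-F_j)+C\eps^{7/2}E_iE_j .
\]
Suppose that $|y-s_j|>\eta$. The last term is at most $C\eps^{5/2}G_iE_j$. By Lemma \ref{lem:F}, the last two terms together are then at most $-\frac12\delta\eps^2KE_j$. The first term is at most $\eps K+\eps e^{2C_1\eta/\eps}E_j$. So the total is at most $K$. The case $|x-s_i|>\eta$ is symmetric. In the remaining case the total is at most $2\eps(K+1)+C\eps^{7/2}\le K$.

By the choice of $r$, we have $\Psi(x_i,x_j)\le n_0$ if $\eta$ is small. Optional stopping and \eqref{eq:Gbounds} now bound the probability that \eqref{eq:pair} fails by
\[
(n_0+n_0K)\,e^{-(V+2\eta_0-4C_1\eta)/\eps}.
\]
This tends to zero when $7C_1\eta<\eta_0$, which proves the claim.

Consequently, on $\{\tau'\le n_0\}$, with high probability one trajectory is within $\eps$ of an unstable point at step $\tau'$, and the others are within $r/2$ of their stable points. Run the flow for a further time $1/c$. By Theorem \ref{thm:shadow}, with high probability the others remain in their sets $A_i$ throughout. By Corollary \ref{cor:arrive}, the exceptional trajectory ends in its own set or in a neighbouring one, each with probability $\frac12+o(1)$. So, outside an event of probability $o(1)$, either one of the events $\Omega_j^\pm$ has occurred, or all trajectories are back in their own sets and we may start again. The number of such rounds is dominated by a geometric variable with bounded mean, and the lemma follows.
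\end{proof}

\begin{theorem}\label{thm:EK}
For every $t\ge0$ and $j\in\mathcal J$, uniformly in the starting points,
\[
\P\big(Rc\tau>t,\ \Omega_j^\pm\big)=\frac{R_j^\pm}R\,e^{-t}+o(1).
\]
If $\mathcal J=\{j\}$, then also $\P(\Omega_j^\pm)\sim R_j^\pm/R$, even when this ratio is exponentially small.
\end{theorem}

\begin{proof}
Fix $\beta>0$ and put
\[
\zeta=e^{-\beta Rc},\qquad L=\E\zeta^\tau,\qquad L_j^\pm=\E[\zeta^\tau;\Omega_j^\pm].
\]
Since $\zeta^{n_0}\to0$, Lemma \ref{lem:one} gives $L=\sum_{j,\pm}L_j^\pm+o(1)$. For $F=F_\eta^\pm$ from Lemma \ref{lem:wkb}, optional stopping gives
\begin{equation}\label{eq:dynkin}
\E\big[\zeta^\tau F(X_\tau(x_j))\big]=F(x_j)+\E\sum_{n<\tau}\zeta^n\big\{\zeta(PF-F)-(1-\zeta)F\big\}(X_n(x_j)).
\end{equation}
By Lemmas \ref{lem:wkb}(i) and \ref{lem:one}, the left-hand side is $L_j^\pm+O(|\eta|)+o(1)$, and $F(x_j)=o(1)$.

Before $\tau$, the trajectory visits none of the sets $A_i$ except $A_j$. So \eqref{eq:near} gives
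\[
(1-\zeta)\,\E\sum_{n<\tau}\zeta^n\mathbf 1\{X_n(x_j)\notin A_j\}\le(1-\zeta)(c^{-2}+1)+o(1)=o(1).
\]
In particular, the term $(1-\zeta)F$ contributes $o(1)$ to \eqref{eq:dynkin}. Also $(1-\zeta)\E\sum_{n<\tau}\zeta^n=1-L$ and $1-\zeta\sim\beta Rc$. Apply Lemma \ref{lem:wkb}(ii) with each sign of $\eta$, and then let $\eta\to0$. We obtain
\[
L_j^\pm=\frac{R_j^\pm}{\beta R}(1-L)+o(1).
\]
Summing shows that $L\to1/(1+\beta)$. Hence $L_j^\pm=R_j^\pm/(R(1+\beta))+o(1)$. The ratios $R_j^\pm/R$ converge, so the first assertion follows from the continuity theorem for Laplace transforms.

Now let $\mathcal J=\{j\}$. The strict inequality in Lemma \ref{lem:wkb} shows that $\tau<\infty$ almost surely. By Laplace's method, for all $y^\pm\in A_{j\pm1}\cap[s_{j-1},s_{j+1}]$,
\[
f_\eta(x_j)-f_\eta(y^-)=(1+O(|\eta|))S^-,\qquad f_\eta(y^+)-f_\eta(y^-)=(1+O(|\eta|))(S^-+S^+).
\]
Optional stopping for $f_\eta$, with each sign of $\eta$, gives $\P(\Omega_j^+)\sim S^-/(S^-+S^+)$. By \eqref{eq:RS}, this is asymptotic to $R_j^+/R$. The other sign is symmetric.
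\end{proof}

By the strong Markov property, the case $\mathcal J=\{j\}$ gives the asymptotic law of every successive transition of a single trajectory, whatever its time-scale. We finish with the joint limit on the first of these scales. Put
\[
\Theta=e^{V_*/\eps},\qquad \hat R_j^\pm=\lim_{c\to0}\Theta R_j^\pm\in[0,\infty).
\]
Let $(\mathcal Y_t(s_j))_{j\in\Z}$ be the following periodic system of coalescing walks, started from $\mathcal Y_0(s_j)=s_j$. A walk at $s_i$ jumps to $s_{i\pm1}$ at rate $\hat R_i^\pm$. Walks at positions that are distinct modulo $1$ jump independently, and walks at the same position modulo $1$ jump together.

\begin{theorem}\label{thm:walks}
As $c\to0$, the finite-dimensional distributions of $\big(X_{n(t\Theta)}(s_j)\big)_{t>0,\,j\in\Z}$ converge to those of $\big(\mathcal Y_t(s_j)\big)_{t>0,\,j\in\Z}$. In particular, the harmonic measure at time $t\Theta$ of the arm grown from $(s_j,s_{j+1})$ converges in distribution to $\mathcal Y_t(s_{j+1})-\mathcal Y_t(s_j)$.
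\end{theorem}

\begin{proof}
Consider first a single trajectory, started from any $x_c\in A_j$. Record the index of the last set $A_i$ that it has visited. By Theorem \ref{thm:EK} and the strong Markov property, the successive jumps of this index, and its holding times on the scale $\Theta$, converge jointly to those of $\mathcal Y(s_j)$. A holding time tends to infinity when both limiting rates vanish. The limit does not explode and has no fixed jump times. Together with \eqref{eq:near}, this shows that $X_{n(t_c\Theta)}(x_c)$ converges in distribution to $\mathcal Y_t(s_j)$ whenever $t_c\to t>0$.

If $x_c\le x_c'$ both lie in $A_j$, then the two trajectories are ordered and have the same limiting law. Hence
\begin{equation}\label{eq:merge}
X_{n(t_c\Theta)}(x_c')-X_{n(t_c\Theta)}(x_c)\to0\quad\text{in probability}.
\end{equation}

Now follow the trajectories from $s_1,\ldots,s_k$, applying Theorem \ref{thm:EK} after each transition. Whenever a trajectory enters a set $A_i$ that is occupied modulo $1$ by another, discard it. The retained trajectories always satisfy the hypotheses of Theorem \ref{thm:EK}. So their transition times and directions converge jointly to those of the distinct walks of $\mathcal Y$, and \eqref{eq:near} converts this into convergence of their positions at any fixed times $t\Theta$.

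At most $k-1$ trajectories are discarded, and the limiting times at which this happens have no atoms in $(0,\infty)$. By \eqref{eq:merge} and the strong Markov property, at each later fixed time a discarded trajectory is within $o(1)$, in probability, of the corresponding integer translate of the one it joined. This is the coalescence rule for $\mathcal Y$.
\end{proof}

\end{document}
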